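\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\m}{\mathfrak m}
\allowdisplaybreaks[3]

\begin{document}

\title{On Sign Changes of Dihedral Maass Forms along Closed Horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how often a Maass cusp form with spectral parameter $t$ changes sign along the closed horocycle at a given height. For every dihedral form attached to a fixed real quadratic field we show unconditionally that there are $\gg_\eps t^{1-\eps}$ sign changes. The exponent is optimal, and it is the one predicted by the random wave model. A corresponding bound holds uniformly for heights up to $t^{1-\eps}$. The proof goes through an essentially sharp lower bound for the $L^1$-norm of the restriction, which we deduce from an uncertainty principle for trigonometric polynomials with a sifted spectrum.
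\end{abstract}

\maketitle

\section{Introduction}

The zero sets of Maass cusp forms have been studied intensively since the computations of Hejhal and Rackner \cite{HR}. According to Berry's random wave model \cite{Berry}, a real-valued form with Laplace eigenvalue $1/4+t^2$ should change sign about once per wavelength along a typical curve, so that a curve of length $\ell$ should carry $\asymp \ell t$ sign changes. Closed horocycles are the most basic curves on which to test this. The horocycle $\{x+iy:0\leq x<1\}$ has length $1/y$, and the restriction of the form to it is a Fourier series with about $t/y$ significant terms. The prediction is therefore that this series has, in order of magnitude, as many real zeros as its length permits.

For a fixed closed horocycle the upper bound $O(t)$ for the number of zeros was proved by Jung \cite{Jung} on any hyperbolic surface of finite volume. Lower bounds are much harder. Ghosh, Reznikov, and Sarnak \cite[Theorem 1.4]{GRS} obtained $\gg_\eps t^{1/12-\eps}$ zeros for Hecke--Maass cusp forms of level one, and they recorded the prediction that the true order is $t$. Ki \cite{Ki} has shown that an even form of level one has $\gg_\eps t^{1-\eps}$ sign changes on many horocycles, but their heights depend on the form and cannot be prescribed. The situation is similar for a fixed segment of the imaginary axis. There Zenz \cite{Zenz} recently obtained the exponent $1/6$, while the exponent $1$ has been reached for individual cusp forms only under unproved bounds for higher moments of the restriction \cite{Ki,KKL,Zenz}.

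In this article we obtain the predicted exponent for the dihedral forms of Maass \cite{Maass}. These are a standard test case for the random wave model; see \cite{HS} for numerical work and \cite{Luo,HK} for the fourth moment. Fix a real quadratic field $\mathbb K$ of discriminant $\Delta$, and write $\alpha\mapsto\alpha'$ for its conjugation. Let $\psi$ be a character of the group of fractional ideals such that
\[
\psi((\alpha))=\operatorname{sgn}(\alpha\alpha')^{\kappa}\,|\alpha/\alpha'|^{it}\qquad(\alpha\in\mathbb K^\times)
\]
for some $t>0$ and $\kappa\in\{0,1\}$. Put $\lambda(n):=\sum_{\mathrm N\mathfrak a=n}\psi(\mathfrak a)$. Then
\[
\phi(x+iy):=\sqrt y\sum_{n=1}^\infty\lambda(n)K_{it}(2\pi ny)\cos\left(2\pi nx-\frac{\kappa\pi}2\right)
\]
is a real-valued Hecke--Maass cusp form for $\Gamma_0(\Delta)$ with quadratic nebentypus and eigenvalue $1/4+t^2$. We call it a dihedral form attached to $\mathbb K$. Let $\mathcal S(\phi;y)$ be the number of sign changes of $x\mapsto\phi(x+iy)$ on $\mathbb R/\Z$.

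\begin{theorem}\label{main}
Let $A\geq2$ and $\eps>0$. Let $\phi$ be a dihedral form attached to $\mathbb K$ whose spectral parameter $t$ is sufficiently large. Then
\[
\mathcal S(\phi;y)\gg_{\mathbb K,A,\eps}\left(\frac ty\right)^{1-\eps}
\]
for every $y$ with $t^{1/A}\leq t/y\leq t^A$. In particular, for any fixed $y>0$ we have
\[
t^{1-\eps}\ll_{\mathbb K,y,\eps}\mathcal S(\phi;y)\ll_{\mathbb K,y}t.
\]
\end{theorem}

\noindent The last upper bound is Jung's theorem, applied to $\Gamma_1(\Delta)$. The lower bound has no exceptional forms and no exceptional heights. As far as we know, the optimal exponent on a prescribed horocycle was not previously known for any infinite family of Maass cusp forms.

\begin{remark}
When $\Delta$ is odd, the Atkin--Lehner operators permute the cusps of $\Gamma_0(\Delta)$ transitively, and up to scalars they act on dihedral forms by multiplying $\psi$ by genus characters. In that case Theorem \ref{main} covers the closed horocycles around all the cusps.
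\end{remark}

To detect sign changes of $f(x)=\phi(x+iy)$ we compare
\begin{equation}\label{S1S2}
S_1(x):=\left|\int_x^{x+h}f(v)\dd v\right|\qquad\text{and}\qquad S_2(x):=\int_x^{x+h}|f(v)|\dd v,
\end{equation}
where $h$ is slightly larger than $y/t$. This device is classical \cite{Littlewood}. It has been used for Maass forms in \cite{GRS,Ki,KKL} and for sequences of Hecke eigenvalues in \cite{MR,Jaasaari}. Parseval's identity shows that $S_1$ is small on average. The difficulty is to exclude the possibility that the $L^2$-mass of $f$ sits on a sparse set of high peaks, in which case $S_2$ would usually be small too. Earlier arguments do this with an upper bound for the supremum or for a higher moment of $f$, and sharp bounds of this type are not available on a given horocycle. We bound the $L^1$-norm from below directly.

\begin{theorem}\label{L1}
Under the assumptions of Theorem \ref{main} we have
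\[
\int_0^1|\phi(x+iy)|\dd x\gg_{\mathbb K,A,\eps}t^{-\eps}\left(\int_0^1|\phi(x+iy)|^2\dd x\right)^{1/2}.
\]
\end{theorem}

\noindent The Bessel function oscillates rapidly and destroys the multiplicativity of the coefficients. What survives is that $\lambda(n)=0$ when $n$ is squarefree and has a prime factor which is inert in $\mathbb K$. It turns out that this is enough.

\begin{theorem}\label{uncertainty}
Let $\mathcal P$ be a set of primes of positive natural density, let $0<\delta\leq1/100$, and let $N$ be sufficiently large in terms of $\mathcal P$ and $\delta$. Let $F(x)=\sum_{|n|\leq N}b(n)e(nx)$, where $b(n)=0$ whenever $n$ is divisible by a prime in $\mathcal P$. If $\max_n|b(n)|\leq N^{-1/2+\delta}\|F\|_2$, then
\[
\|F\|_1\geq N^{-6\delta}\|F\|_2.
\]
\end{theorem}

\noindent Lower bounds for $L^1$-norms of arithmetic exponential sums have been obtained by Vaughan \cite{Vaughan} and by Pandey and Radziwi{\l\l} \cite{PR}, among others. Closest to Theorem \ref{uncertainty} are the works of Balog and Ruzsa \cite{BR} and of Eckels, Jin, Ledoan, and Tobin \cite{EJLT}. They also exploit the support of the coefficients through translations by rational numbers, but for general coefficients their bounds lose a fixed power of $N$.

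Our proof uses primes of two very different sizes. For $q\in\mathcal P$ the hypothesis says that
\begin{equation}\label{relation}
F(x)=-\sum_{a=1}^{q-1}F\left(x+\frac aq\right).
\end{equation}
Suppose that $\|F\|_1$ is small, so that $F$ lives on a sparse set. We iterate \eqref{relation} with the larger primes. By the large sieve and the bound for $b(n)$, only a thin set of points can share the same significant translates. This lets us dominate $|F|$ by translates of its restrictions to thin sets. Next we sum over cosets of $D^{-1}\Z/\Z$, where $D$ is a product of $j$ smaller primes. By \eqref{relation} this increases $|F|$ by a factor of at least $2^j$. A thin set gains much less, since it meets a typical coset only in points whose differences involve few primes. These two facts are incompatible when $j$ is large.

Let us also say what the method does not give. We cannot remove the factor $t^{-\eps}$ in Theorem \ref{main}, and so the asymptotic formula predicted in \cite{GRS} remains open. Since \eqref{relation} involves the whole circle, we obtain nothing for proper subsegments of a horocycle. Finally, we need the exact vanishing of $\lambda(p)$ for many primes, so the argument does not apply to non-dihedral forms.

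\section{Notation}

We use $\ll$, $\gg$, $\asymp$, $O$, and $o$ in their standard meanings, and we state in each section what the implied constants may depend on. The letter $c$ denotes a positive constant, not always the same one. We write $\T:=\mathbb R/\Z$, $e(x):=e^{2\pi ix}$, and $x_+:=\max(x,0)$. The M\"obius function is $\mu$.

Norms $\|\cdot\|_p$, inner products, and Fourier coefficients $\widehat f(n)$ refer to the Lebesgue measure on $\T$. The measure of a set $X\subset\T$ is $|X|$, its complement is $X^c$, and its indicator function is $1_X$. Points of $\T$ are $1/N$-separated if their mutual distances are at least $1/N$. We write $\|f\|_{BV}$ for the sum of $\sup|f|$ and the total variation of $f$. For rational $u\in\T$ we let $\omega(u)$ be the number of primes dividing its reduced denominator. Finally,
\[
T_df(x):=\sum_{a\bmod d}f\left(x+\frac ad\right),\qquad\Pi_d:=\frac1dT_d.
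\]
Thus $\Pi_d$ is the orthogonal projection onto the frequencies divisible by $d$, and $\|\Pi_df\|_1\leq\|f\|_1$.

\section{Useful results}

Since $\psi$ is trivial on ideals generated by rational numbers, we have $\psi(\mathfrak a')=\overline{\psi(\mathfrak a)}$. Hence $\lambda$ is real-valued. It is also multiplicative, bounded by the divisor function, and zero at inert primes. Set
\[
\mathcal K(\xi):=t^{1/2}e^{\pi t/2}K_{it}(t\xi),\qquad H(\xi):=\operatorname{arccosh}(1/\xi)-\sqrt{1-\xi^2}.
\]
The following estimates are standard; see \cite{Balogh} or \cite[Section 3.1]{GRS}.

\begin{lemma}\label{Bessel}
Let $t$ be large. Uniformly for $0<\xi\leq1/2$ we have
\[
\mathcal K(\xi)=\sqrt{2\pi}\,(1-\xi^2)^{-1/4}\sin\left(tH(\xi)+\frac\pi4\right)+O(t^{-1}).
\]
Moreover, $\mathcal K(\xi)\ll|1-\xi|^{-1/4}$ for all positive $\xi\neq1$, and $\mathcal K(\xi)\ll e^{-t\xi/2}$ for $\xi\geq4$.
\end{lemma}

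\noindent We need van der Corput's method only in a crude form.

\begin{lemma}\label{vdC}
Let $B\geq2$ and $X^{1/B}\leq T\leq X^B$. Let $g$ be a smooth real function on an interval $I$ of length $O(X)$ with $|g^{(i)}|\asymp TX^{-i}$ for $2\leq i\leq B+2$. Then $\sum_{n\in I}e(g(n))\ll X^{1-c}$, where $c>0$ depends only on $B$.
\end{lemma}

\noindent This is the $i$th derivative test \cite[Theorems 5.9, 5.11, and 5.13]{Titchmarsh} for the least $i\geq2$ with $TX^{-i}\leq X^{-1/2}$. We also use the large sieve inequality and its dual \cite[Chapter 7]{IK}.

\begin{lemma}\label{LS}
Let $x_1,x_2,\ldots\in\T$ be $1/N$-separated. For any complex numbers $a_n$ and $\beta_i$ we have
\[
\sum_i\Big|\sum_{|n|\leq N}a_ne(nx_i)\Big|^2\ll N\sum_{|n|\leq N}|a_n|^2,\qquad
\sum_{|n|\leq N}\Big|\sum_i\beta_ie(nx_i)\Big|^2\ll N\sum_i|\beta_i|^2.
\]
\end{lemma}

\noindent Note that distinct fractions with denominators at most $N^{1/2}$ are $1/N$-separated. The next lemma rests, like Gallagher's larger sieve \cite{Gallagher}, on the fact that a non-zero integer has few large prime factors.

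\begin{lemma}\label{cap}
Let $N\geq2$, $B\geq1$, and $\alpha>0$. Let $\mathcal D$ be a set of integers up to $N$, each of which is a product of $i$ distinct primes exceeding $N^\alpha$. If $\|f\|_{BV}\leq N^B$, then
\[
\Big\|\sum_{d\in\mathcal D}\Pi_df-\#\mathcal D\cdot\widehat f(0)\Big\|_2\leq\left(\frac{2B+22}\alpha\right)^i\|f\|_2+N^{-10}.
\]
\end{lemma}

\begin{proof}
The function on the left has mean zero, and its other Fourier coefficients are $\widehat f(n)\#\{d\in\mathcal D:d\mid n\}$. If $0<|n|\leq N^{2B+22}$, then $n$ has at most $(2B+22)/\alpha$ prime factors exceeding $N^\alpha$. For larger $|n|$ we use $\#\mathcal D\leq N$ and $|\widehat f(n)|\leq N^B/(2\pi|n|)$. The claim follows from Parseval's identity.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section and the next, implied constants may depend on $\mathbb K$, $A$, and $\eps$. Put $N:=t/(2\pi y)$, so that $\log N\asymp\log t$. Then $\phi(x+iy)$ is a positive multiple of
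\[
f(x):=\sum_{n=1}^\infty a(n)\cos\left(2\pi nx-\frac{\kappa\pi}2\right),\qquad a(n):=\lambda(n)\mathcal K(n/N).
\]
By Lemma \ref{Bessel} we have $a(n)\ll N^\eps$ for $n\leq N/2$. We deduce Theorem \ref{main} from Theorem \ref{L1} and the following complementary bound.

\begin{lemma}\label{mass}
For any $\eps>0$ we have $\sum_{n\leq N/4}\mu(n)^2a(n)^2\gg N^{1-\eps}$.
\end{lemma}

Fix $0<\eps<1/2$, let $h:=N^{-1+\eps}$, and define $S_1,S_2$ by \eqref{S1S2}. We apply Parseval's identity and separate the terms with $n\leq N/2$. This gives
\[
\|S_1\|_2^2\ll\sum_{n=1}^\infty a(n)^2\min(h^2,n^{-2})\ll hN^{\eps/10}+N^{-2}\|f\|_2^2\ll h^2N^{-4\eps/5}\|f\|_2^2,
\]
because $\|f\|_2^2\gg N^{1-\eps/10}$ by Lemma \ref{mass}. On the other hand, Theorem \ref{L1} gives
\[
\|S_2\|_1=h\|f\|_1\gg hN^{-\eps/4}\|f\|_2.
\]
Hence $\|S_1\|_1\leq\frac12\|S_2\|_1$ for large $t$. Let $U:=\{x\in\T:S_1(x)<S_2(x)\}$. By the Cauchy--Schwarz inequality,
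\[
\frac12h\|f\|_1\leq\int_US_2(x)\dd x\leq|U|^{1/2}\|S_2\|_2\leq|U|^{1/2}h\|f\|_2,
\]
and so $|U|\gg N^{-\eps/2}$. If $x\in U$, then $f$ changes sign in $[x,x+h]$. Therefore $|U|\leq h\,\mathcal S(\phi;y)$, and we conclude that $\mathcal S(\phi;y)\gg N^{1-3\eps/2}$. \qed

\subsection{Proof of Lemma \ref{mass}}

We first show that for any fixed $B\geq1$ there is $c>0$ such that
\begin{equation}\label{ideals}
\sum_{\mathrm N\mathfrak a\leq X}\psi(\mathfrak a)^2\ll X^{1-c}\qquad\text{for }X\geq t^{1/B}.
\end{equation}
Let $\eta>1$ generate the totally positive units. The integral ideals in a narrow class can be written uniquely as $\alpha\mathfrak b^{-1}$, where $\mathfrak b$ is fixed and $\alpha\in\mathfrak b$ is totally positive with $1\leq\alpha/\alpha'<\eta^2$. So we have to sum $(\alpha/\alpha')^{2it}$ over the lattice points $(\alpha,\alpha')$ in this sector with $\alpha\alpha'\leq X\mathrm N\mathfrak b$. The corresponding integral vanishes since $\eta^{2it}=1$. Comparing the sum with the integral gives the bound $O(tX^{1/2})$, which suffices for $X\geq t^4$.

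For $X<t^4$ it is enough to treat dyadic ranges $\alpha\alpha'\asymp X_1$ with $X^{1/2}\leq X_1\leq X$. Fix a non-zero $\beta\in\mathfrak b$ with $|\beta/\beta'|\geq2\eta^2$, and split the range into $O(X_1^{1/2})$ progressions with difference $\beta$ and length $O(X_1^{1/2})$. Along such a progression the $i$th derivative of $t\log(\alpha/\alpha')$ has absolute value
\[
t\,(i-1)!\,\big|(\beta/\alpha)^i-(\beta'/\alpha')^i\big|\asymp tX_1^{-i/2}.
\]
Now \eqref{ideals} follows from Lemma \ref{vdC}.

For a split prime $p=\mathfrak p\mathfrak p'$ we have $\lambda(p)^2=2+\psi(\mathfrak p)^2+\psi(\mathfrak p')^2$. Comparing Euler products, we find that
\[
\sum_{n=1}^\infty\frac{\mu(n)^2\lambda(n)^2}{n^s}=\zeta_{\mathbb K}(s)L(s,\psi^2)G(s),
\]
where $G(s)=\sum g(n)n^{-s}$ satisfies $\sum|g(n)|n^{-3/4}\ll1$ and $|G(1)|\gg1$ uniformly in $\psi$. The number of ideals of norm at most $X$ is $\varrho X+O(X^{1/2})$ for some $\varrho>0$. Combining this with \eqref{ideals} by the hyperbola method, and then convolving with $g$, we obtain
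\begin{equation}\label{RS}
\sum_{n\leq X}\mu(n)^2\lambda(n)^2=\varrho\,L(1,\psi^2)G(1)X+O(X^{1-c})\qquad\text{for }X\asymp N.
\end{equation}
Here $|L(1,\psi^2)|\gg t^{-5\eps}$ for every $\eps>0$. Indeed, the convexity bound shows that $L(\sigma,\psi^4)$ and $L'(\sigma,\psi^2)$ are $O(t^\eps)$ for $1\leq\sigma\leq2$, and we may take $\sigma=1+t^{-6\eps}$ in the inequality $\zeta_{\mathbb K}(\sigma)^3|L(\sigma,\psi^2)|^4|L(\sigma,\psi^4)|\geq1$.

It remains to check that the Bessel factor is rarely small. The function $H(\xi)+\log\xi$ is analytic near $0$. Hence there is $\xi_0\in(0,1/8]$, depending only on $A$, such that $|H^{(i)}|\asymp1$ on $[\xi_0,2\xi_0]$ for $2\leq i\leq2A+2$. Let $I:=(\xi_0N,2\xi_0N]$. Lemma \ref{vdC} with $B=2A$ gives
\[
\sum_{n\in I}e\left(\frac{\ell tH(n/N)}\pi\right)\ll N^{1-c}\qquad\text{for }1\leq\ell\leq N.
\]
Let $\eps$ be small. By the Erd\H os--Tur\'an inequality and Lemma \ref{Bessel}, we have $|\mathcal K(n/N)|\geq N^{-\eps}$ for all but $O(N^{1-\eps})$ integers $n\in I$. The exceptions contribute $O(N^{1-\eps/2})$ to $\sum_{n\in I}\mu(n)^2\lambda(n)^2$, whereas the whole sum is $\gg N^{1-\eps/4}$ by \eqref{RS}. Thus $\sum_{n\in I}\mu(n)^2a(n)^2\gg N^{1-3\eps}$. \qed

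\section{Proof of Theorem \ref{L1}}

Let $M:=\lfloor N/2\rfloor$, and let $g$ be the convolution of $f$ with the Fej\'er kernel of order $M$. Thus $\widehat g(n)=(1-|n|/M)_+\widehat f(n)$ and $\|g\|_1\leq\|f\|_1$. Put
\[
F(x):=\sum_{0<|n|\leq M}\mu(|n|)^2\,\widehat g(n)e(nx).
\]
The coefficients of $F$ vanish at all multiples of inert primes, and these primes have density $1/2$. For every $\eps>0$ the coefficients are $O(N^\eps)$, and $\|F\|_2^2\gg N^{1-\eps}$ by Lemma \ref{mass}. Hence Theorem \ref{uncertainty} applies with arbitrarily small $\delta$, and it gives $\|F\|_1\gg N^{1/2-\eps}$ for every $\eps>0$.

We now remove the restriction to squarefree frequencies. For $Z\geq1$ the identity $\mu(n)^2=\sum_{d^2\mid n}\mu(d)$ gives
\[
F=\sum_{d\leq Z}\mu(d)\Pi_{d^2}g+R.
\]
The coefficients of $R$ are $O(N^\eps)$, and they are supported on the $O(N/Z)$ integers $0<|n|\leq M$ which have a square divisor exceeding $Z^2$. Therefore
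\[
N^{1/2-\eps}\ll\|F\|_1\leq Z\|f\|_1+O(N^{1/2+\eps}Z^{-1/2}).
\]
Taking $Z=N^{5\eps}$ yields $\|f\|_1\gg N^{1/2-6\eps}$.

Finally, let $n_0$ be an integer nearest to $N$. We have $|a(n_0)|\leq2\|f\|_1$ trivially, while Lemma \ref{Bessel} gives
\[
\sum_{n\neq n_0}a(n)^2\ll1+N^\eps\sum_{\substack{n\leq4N\\n\neq n_0}}\left(\frac N{|N-n|}\right)^{1/2}\ll N^{1+\eps}.
\]
It follows that $\|f\|_2\ll N^{7\eps}\|f\|_1$. \qed

\section{Proof of Theorem \ref{uncertainty}}

In this section implied constants depend only on $\mathcal P$ and $\delta$ unless otherwise indicated. We normalise $F$ and argue by contradiction, assuming throughout that
\begin{equation}\label{assumption}
\|F\|_2=1,\qquad\max_n|b(n)|\leq N^{-1/2+\delta},\qquad\|F\|_1<N^{-6\delta}.
\end{equation}
Note that $\|F\|_\infty\leq N$ and $\|F'\|_\infty\leq N^2$.

We begin by setting up the larger primes. Let $k:=\lceil1/\delta\rceil$ and $\alpha_i:=(1-\delta+i\delta/k)/(2k)$. For $1\leq i\leq k$ put
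\[
\mathcal Q_i:=\mathcal P\cap(N^{\alpha_{i-1}},N^{\alpha_i}],\qquad\nu_i:=\sum_{q\in\mathcal Q_i}\frac1q\asymp1.
\]
Let $\mathcal R_i\subset\T$ be the set of fractions $a/q$ with $q\in\mathcal Q_i$ and $1\leq a<q$. We give such a fraction the weight $w(a/q):=1/(\nu_iq)$. Averaging \eqref{relation} over $q$, we get
\begin{equation}\label{eigen}
F(x)=-\sum_{u\in\mathcal R_i}w(u)F(x+u)\qquad(1\leq i\leq k).
\end{equation}
Let $\mathcal R:=\bigcup_i\mathcal R_i$, and define the self-adjoint operator
\[
\mathcal Af(x):=\sum_{u\in\mathcal R}w(u)f(x+u)=\sum_{i=1}^k\frac1{\nu_i}\sum_{q\in\mathcal Q_i}\Pi_qf(x)-kf(x).
\]
The total weight $W$ of $\mathcal R$ is at most $N^\delta$. By Lemma \ref{cap},
\begin{equation}\label{Abound}
\|\mathcal Af-W\widehat f(0)\|_2\ll\|f\|_2+N^{-10}\qquad\text{whenever }\|f\|_{BV}\leq N^{O(1)}.
\end{equation}

A \emph{word} is a possibly empty sequence $s=(u_1,\ldots,u_\ell)$ of elements of $\mathcal R$. We write $|s|:=\ell$, $w(s):=\prod w(u_i)$, and $x+s:=x+u_1+\cdots+u_\ell$. The weight of a set of words is the sum of the weights of its members. For $\Omega\subset\T$ let $\chi_s^\Omega(x)$ be $1$ if $x+u_1+\cdots+u_i\in\Omega$ for all $0\leq i<\ell$, and $0$ otherwise. Thus
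\begin{equation}\label{paths}
\sum_{|s|=\ell}w(s)\chi_s^\Omega(x)f(x+s)=(1_\Omega\mathcal A)^\ell f(x).
\end{equation}
We call a subset of $\T$ \emph{thin} if each of its $1/N$-separated subsets has at most $N^{1/2-5\delta}$ elements. The proof is divided into two lemmas, the first of which is used to prove the second.

\begin{lemma}\label{decomposition}
There are a union $\mathcal E$ of at most $2N^4$ arcs, a Borel set $\mathcal G$, and thin Borel sets $Z_s$ with the following properties. We have $|\mathcal E|\ll N^{-4\delta}$ and $\|F1_{\mathcal G^c}\|_2^2\ll N^{-\delta}$, and for every $x\in\T$,
\begin{equation}\label{domination}
|F(x)|\leq2^k\sum_{|s|\leq k^2}w(s)\chi_s^{\mathcal E}(x)\,|F(x+s)|\,\big(1_{\mathcal G^c}+1_{Z_s}\big)(x+s).
\end{equation}
\end{lemma}

\begin{lemma}\label{growth}
For $V>0$ let $m(V):=\int_{|F|\leq V}|F|^2$. There is $j_0\geq3$, depending only on $\mathcal P$ and $\delta$, such that the following holds when $j\geq j_0$ is an integer and $N$ is sufficiently large in terms of $\mathcal P$, $\delta$, and $j$. For any $V>0$,
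\[
m(V)\leq j^{-6j}\qquad\Longrightarrow\qquad m\big(VN^{\delta^2/(100\log j)}\big)\leq2^{-j/2}.
\]
\end{lemma}

Let us deduce the theorem. Put $j_{i+1}:=\lceil18j_i\log j_i\rceil$ for $i\geq0$, so that $2^{-j_{i+1}/2}\leq j_i^{-6j_i}$. Since $\log j_{i+1}\leq\log j_i+\log\log j_i+3$, we have $\log j_i\ll i\log i$ for $i\geq2$. Hence $\sum1/\log j_i$ diverges, and we may fix $n$ such that
\[
\sum_{i=0}^n\frac{\delta^2}{100\log j_i}\geq1.
\]
For large $N$ we have $m(1)\leq\|F\|_1\leq j_n^{-6j_n}$. Applying Lemma \ref{growth} with $j=j_n,j_{n-1},\ldots,j_0$ in turn, we obtain $m(N)\leq2^{-j_0/2}$. But $m(N)=1$ as $\|F\|_\infty\leq N$, which is the desired contradiction. \qed

\subsection{Proof of Lemma \ref{decomposition}}

Let $\tau:=N^{2\delta}$, and define
\[
f_0(x):=\max_{|v|\leq2/N}|F(x+v)|,\qquad f_{\ell+1}:=(\mathcal Af_\ell-\tau)_+\quad(0\leq\ell<k).
\]
These functions, and the functions $\mathcal Af_\ell$ with $\ell<k$, have Lipschitz constant at most $N^{2+k\delta}\leq N^4$. As $f_0(x)\leq|F(x)|+\int_{|v|\leq2/N}|F'(x+v)|\dd v$ and $\|F'\|_2\leq2\pi N$, we have $\|f_0\|_2\ll1$. If $\|f_\ell\|_2\ll1$, then $W\widehat{f_\ell}(0)\leq\tau/2$, and so \eqref{Abound} gives
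\[
\|f_{\ell+1}\|_2\ll1\qquad\text{and}\qquad|\{\mathcal Af_\ell\geq\tau-1\}|\ll\tau^{-2}.
\]
By induction these bounds hold for all $\ell<k$.

Divide $\T$ into $\lceil N^4\rceil$ equal arcs. Let $\mathcal E$ be the union of those arcs on which one of $|F|,\mathcal Af_0,\ldots,\mathcal Af_{k-1}$ exceeds $\tau$ somewhere. Then $|\mathcal E|\ll N^{-4\delta}$, and $f_1,\ldots,f_k$ vanish outside $\mathcal E$. Set
\[
\mathcal G:=\big\{x:\ |F(x)|>N^{5\delta}\ \text{ and }\ f_\ell(x)\leq N^\delta|F(x)|\text{ for }0\leq\ell\leq k\big\}\subset\mathcal E.
\]
By \eqref{assumption},
\[
\|F1_{\mathcal G^c}\|_2^2\leq N^{5\delta}\|F\|_1+N^{-2\delta}\sum_{\ell=0}^k\|f_\ell\|_2^2\ll N^{-\delta}.
\]
We measure the size of a set $Y\subset\T$ by
\[
\m(Y):=\int_\T\sup\big\{|F(x)|:\ x\in Y,\ \operatorname{dist}(x,z)<1/N\big\}\dd z,
\]
where the supremum of the empty set is $0$. This quantity is monotone in $Y$, and $\m(Y)\leq\|f_0\|_1\ll1$. Every non-empty $Y\subset\mathcal G$ satisfies $\m(Y)\geq N^{5\delta-1}$.

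\medskip
\noindent\emph{Splitting one set.} Let $Y\subset\mathcal G$ be a non-empty Borel set. Let $\mathcal L_0$ consist of the empty word. For $1\leq i\leq k$ let $\mathcal W_i$ be the set of words obtained by appending an element of $\mathcal R_i$ to a word in $\mathcal L_{i-1}$, and put
\[
\mathcal L_i:=\{s\in\mathcal W_i:\ \m(Y+s)\geq N^{-\delta}\m(Y)\},\qquad\mathcal T(Y):=\bigcup_{i=1}^k(\mathcal W_i\setminus\mathcal L_i).
\]
No word in $\mathcal T(Y)$ is a prefix of another. Repeated use of \eqref{eigen} gives
\begin{equation}\label{expansion}
F(x)=\sum_{s\in\mathcal T(Y)}(-1)^{|s|}w(s)F(x+s)+(-1)^k\Phi(x),\qquad\Phi(x):=\sum_{s\in\mathcal L_k}w(s)F(x+s).
\end{equation}
Write $s\succeq v$ if $v$ is a prefix of $s$. Let $v\in\mathcal L_\ell$ and $\ell<i\leq k$. We sum over the entries of $s$ one at a time, starting from the last, and use $\mathcal Af_n\leq f_{n+1}+\tau$ each time. This gives
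\begin{equation}\label{tree}
\sum_{\substack{s\in\mathcal W_i\\s\succeq v}}w(s)f_0(x+s)\leq w(v)f_{i-\ell}(x+v)+\tau\sum_{\ell\leq\ell'<i}\ \sum_{\substack{v'\in\mathcal L_{\ell'}\\v'\succeq v}}w(v').
\end{equation}

We claim that
\begin{equation}\label{weight}
w(\mathcal L_i)\leq2N^{2\delta}\qquad(0\leq i\leq k).
\end{equation}
This is clear for $i=0$. Assume it for all indices below $i$. For $x\in Y$, inequality \eqref{tree} with $v$ empty shows that
\[
\sum_{s\in\mathcal L_i}w(s)f_0(x+s)\leq f_i(x)+2kN^{4\delta}\leq2N^\delta|F(x)|.
\]
If $z$ lies within $1/N$ of $x\in Y$, then $|F(x'+s)|\leq f_0(x+s)$ for every $x'$ within $1/N$ of $z$. Integrating over $z$, we deduce that $\sum_{s\in\mathcal L_i}w(s)\m(Y+s)\leq2N^\delta\m(Y)$. Now \eqref{weight} follows from the definition of $\mathcal L_i$.

The sets $\mathcal Q_i$ are disjoint. Hence the sums of the words in $\mathcal L_k$ are distinct fractions, and their denominators are at most $N^{1/2}$. Each of these words has weight $O(N^{-(1-\delta)/2})$. By \eqref{assumption}, \eqref{weight}, and the second inequality in Lemma \ref{LS},
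\[
\|\Phi\|_2^2\ll N^{2\delta}\sum_{s\in\mathcal L_k}w(s)^2\ll N^{-1/2+9\delta/2}.
\]
Put $Z(Y):=\{x\in Y:|\Phi(x)|>N^{5\delta}/4\}$. By the first inequality in Lemma \ref{LS}, a $1/N$-separated subset of $Z(Y)$ has $O(N^{1/2-11\delta/2})$ elements. So $Z(Y)$ is thin.

Now let $x\in Y\setminus Z(Y)$, so that $|\Phi(x)|\leq|F(x)|/4$. If $s\in\mathcal T(Y)$ and $\chi_s^{\mathcal E}(x)=0$, then $s$ has a proper prefix $v$ with $x+v\notin\mathcal E$. For such $v$ the first term on the right of \eqref{tree} vanishes. Summing \eqref{tree} over these $v$ and over $i$, we see that such words contribute $O(\tau N^{2\delta})=O(N^{4\delta})$ to \eqref{expansion}. This is at most $|F(x)|/4$. Therefore
\begin{equation}\label{onestep}
|F(x)|\leq|F(x)|1_{Z(Y)}(x)+2\sum_{s\in\mathcal T(Y)}w(s)\chi_s^{\mathcal E}(x)|F(x+s)|\qquad\text{for all }x\in Y.
\end{equation}

\medskip
\noindent\emph{Iteration.} We attach sets $Y_s\subset\mathcal G$ to certain words, starting with $Y_\emptyset:=\mathcal G$. When $Y_s$ has been defined and is non-empty, we put $Z_s:=Z(Y_s)$ and
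\[
Y_{ss'}:=(Y_s+s')\cap\mathcal G\qquad\text{for }s'\in\mathcal T(Y_s).
\]
No word is reached twice, by the prefix property of $\mathcal T(Y_s)$. For all remaining words we let $Z_s$ be empty. Since $\m(Y_{ss'})\leq N^{-\delta}\m(Y_s)$, the sets of the $k$th generation satisfy $\m(Y_s)\ll N^{-1}$, and so they are empty.

If $x\in Y_s$ and $s'\in\mathcal T(Y_s)$, then $x+s'$ lies either in $\mathcal G^c$ or in $Y_{ss'}$. In the latter case we may apply \eqref{onestep} again. As $\chi_s^{\mathcal E}(x)\chi_{s'}^{\mathcal E}(x+s)=\chi_{ss'}^{\mathcal E}(x)$, at most $k$ applications give \eqref{domination} for $x\in\mathcal G$. For $x\notin\mathcal G$ the empty word alone suffices. \qed

\subsection{Proof of Lemma \ref{growth}}

Let $j$ be large. Below, $o(1)$ refers to $N\to\infty$ with $j$ fixed and is uniform in $V$. Implied constants depend on $j$ only where this is indicated. Set
\[
r:=\left\lfloor\frac j{20\log j}\right\rfloor,\qquad P:=N^{\delta/(2j)},\qquad\theta:=P^{-\delta r},\qquad\Lambda:=P^{\delta r/2}.
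\]
Let $\mathcal D_i$ be the set of products of $i$ distinct primes from $\mathcal P\cap(P,P^2]$. For $i\leq j$ its elements are at most $N^\delta$, and
\[
\sum_{d\in\mathcal D_i}\frac1d=\frac{\nu^i}{i!}+o(1),
\]
where $\nu$ is $\log2$ times the density of $\mathcal P$. Choose $D\in\mathcal D_j$ at random with probability proportional to $1/D$. Then
\begin{equation}\label{divides}
\PP(d\mid D)\leq\frac2d\left(\frac j\nu\right)^i\qquad\text{for }d\in\mathcal D_i,\ 1\leq i\leq j.
\end{equation}
Let $0\leq g\leq|F|$. We combine \eqref{divides} with Lemma \ref{cap}, taking $f=|F|$, $B=3$, and $\alpha=\delta/(2j)$. The constant term contributes $O_j(N^\delta\|F\|_1^2)=o(1)$. Thus, for large $j$,
\begin{equation}\label{cosets}
\E\sum_{\substack{d\in\mathcal D_i\\d\mid D}}\big\langle T_d|F|,g\big\rangle\leq j^{3i}\|g\|_2+o(1)\qquad(1\leq i\leq j).
\end{equation}

Next we describe how a thin set meets the cosets of $D^{-1}\Z$. The argument is a count of paths, as in the Moore bound for graphs of large girth (see \cite{AHL}).

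\begin{lemma}\label{Moore}
Let $Z$ be a thin Borel set. There are Borel sets $Z^D\subset Z$, indexed by $D\in\mathcal D_j$, such that

(i) $\PP(x\notin Z^D)\leq\theta$ for every $x\in Z$;

(ii) if $x,x'\in Z^D$ and $x-x'\in D^{-1}\Z$, then $\omega(x-x')<r$.
\end{lemma}

\begin{proof}
Call $x'$ a $D$-neighbour of $x$ if $x-x'\in D^{-1}\Z$ and $\omega(x-x')\geq r$. We claim that every non-empty $Z'\subset Z$ contains a point which has a $D$-neighbour in $Z'$ with probability at most $\theta$.

Suppose not. For $x\in Z'$ let $\mathcal N(x)$ be the set of those $d\in\mathcal D_r\cup\cdots\cup\mathcal D_j$ which occur as the reduced denominator of $x'-x$ for some $x'\in Z'$, and fix one such $x'$ for each $d$. By \eqref{divides} we have $\sum_{d\in\mathcal N(x)}1/d\gg_j\theta$. A given integer up to $N$ has $O_j(1)$ prime factors exceeding $P$. So the $d$ which share at least $2\delta r$ primes with it contribute only $O_j(P^{-2\delta r})=o(\theta)$ to this sum.

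Starting from a fixed $x_0\in Z'$, form all paths $x_0,x_1,\ldots,x_n$ as follows. At the $i$th step choose $d_i\in\mathcal N(x_{i-1})$ sharing fewer than $2\delta r$ primes with $d_1\cdots d_{i-1}$, and move to the corresponding point $x_i$. Stop as soon as $d_1\cdots d_n>N^{1/2-\delta}$. Then $P^{rn}\leq d_1\cdots d_n\leq N^{1/2}$, so that $n\leq j/(\delta r)$. Summing over all complete paths, we get
\[
\sum\frac1{d_1\cdots d_n}\gg_j\theta^{j/(\delta r)}=N^{-\delta/2}.
\]
Hence there are $\gg_jN^{1/2-3\delta/2}$ complete paths.

A prime which divides exactly one $d_i$ divides the denominator of $x_n-x_0$. At most $2\delta rn\leq2j$ primes divide more than one $d_i$, and each of them is at most $P^2$. The set of all primes involved determines the path up to $O_j(1)$ choices. So each endpoint arises from $O_j(P^{4j})=O_j(N^{2\delta})$ paths, and there are $\gg_jN^{1/2-7\delta/2}$ distinct endpoints. They are $1/N$-separated, because $x_n-x_0$ has denominator at most $N^{1/2}$. This contradicts the thinness of $Z$ and proves the claim.

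Let $\Gamma$ be the finite subgroup of $\T$ generated by all the fractions $1/D$. In each coset of $\Gamma$, order the points of $Z$ by successively removing a point supplied by the claim. Let $Z^D$ consist of the points having no later $D$-neighbour. Then (i) and (ii) hold. For $0\leq x<1/\#\Gamma$ the order on $Z\cap(x+\Gamma)$ can be chosen to depend only on the set $\{u\in\Gamma:x+u\in Z\}$, and then $Z^D$ is a Borel set.
\end{proof}

We return to the proof of Lemma \ref{growth}. Write $|F|=F_0+F_1$, where $F_0:=|F|1_{\{|F|\leq V\}}$, and define
\[
g_D:=\min(T_DF_1,\Lambda V),\qquad J:=\E\,\langle g_D,F_1\rangle.
\]
The set $\{|F|>V\}$ is a union of $O(N)$ arcs, since $|F|^2$ is a trigonometric polynomial. Hence $\|g_D\|_{BV}\leq N^5$. The function $g_D$ has period $1/D$, and so
\begin{equation}\label{Jnorm}
J=\E\,\frac1D\langle g_D,T_DF_1\rangle\geq\E\,\frac1D\|g_D\|_2^2.
\end{equation}
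We shall estimate $J$ from above and from below.

\medskip
\noindent\emph{The upper bound.} Let $\Omega$ be a union of at most $N^5$ arcs with $|\Omega|\leq N^{-2\delta}$, and let $g\geq0$ satisfy $\|g\|_{BV}\leq N^5$. Since $W\|1_\Omega g\|_1\leq\|g\|_2$, estimate \eqref{Abound} gives $\|\mathcal A(1_\Omega g)\|_2\ll\|g\|_2+N^{-10}$. This can be iterated $k^2$ times, as the variation remains $N^{O(1)}$. By \eqref{paths} and the self-adjointness of $\mathcal A$, it follows that
\begin{equation}\label{walk}
\sum_{|s|\leq k^2}w(s)\int_\T g(x)\chi_s^\Omega(x)f(x+s)\dd x\ll(\|g\|_2+N^{-10})\|f\|_2
\end{equation}
for every non-negative $f\in L^2(\T)$. It is essential that the implied constant is independent of $j$.

Multiply \eqref{domination} by $g_D1_{\{|F|>V\}}$, integrate, and take the expectation. Applying Lemma \ref{Moore} to each $Z_s$, we obtain $J\ll J_1+J_2+J_3$, where the three terms collect the contributions of
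\[
x+s\in\mathcal G^c,\qquad x+s\in Z_s\setminus Z_s^D,\qquad x+s\in Z_s^D,
\]
respectively. In the first two we use $g_D1_{\{|F|>V\}}\leq\Lambda|F|$, a bound which does not involve $D$. By Lemma \ref{Moore}(i) and \eqref{walk} with $\Omega=\mathcal E$,
\[
J_1\ll\Lambda\|F1_{\mathcal G^c}\|_2\ll\Lambda N^{-\delta/2}=o(1),\qquad J_2\ll\Lambda\theta=o(1).
\]

To treat $J_3$, put $\Omega:=\mathcal E+D^{-1}\Z$. This is a union of at most $N^5$ arcs, and $|\Omega|\ll N^{-3\delta}$. Define $M_D\geq0$ by
\[
M_D(x)^2:=\sum_{\substack{u,u'\in D^{-1}\Z/\Z\\\omega(u-u')<r}}|F(x+u)F(x+u')|.
\]
By Lemma \ref{Moore}(ii) we have $T_D(|F|1_{Z_s^D})\leq M_D$ for every word $s$. Moreover $\chi_s^{\mathcal E}\leq\chi_s^\Omega$, and $g_D\chi_s^\Omega$ has period $1/D$. Averaging over the translations by $D^{-1}\Z/\Z$ and using \eqref{walk}, we get
\[
J_3\leq\E\,\frac1D\sum_{|s|\leq k^2}w(s)\int_\T g_D(x)\chi_s^\Omega(x)M_D(x+s)\dd x\ll\E\,\frac1D(\|g_D\|_2+N^{-10})\|M_D\|_2.
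\]
Every $u\in D^{-1}\Z/\Z$ with $\omega(u)<r$ lies in $d^{-1}\Z/\Z$ for some divisor $d\in\mathcal D_r$ of $D$. Thus \eqref{cosets} gives
\[
\E\,\frac1D\|M_D\|_2^2\leq\E\sum_{\substack{d\in\mathcal D_r\\d\mid D}}\big\langle T_d|F|,|F|\big\rangle\leq j^{3r}+o(1).
\]
By the Cauchy--Schwarz inequality and \eqref{Jnorm} we conclude that $J\ll J^{1/2}j^{3r/2}+1$. Hence $J\ll j^{3r}\leq2^{j/4}$, and so for large $j$,
\begin{equation}\label{upper}
J\leq2^{j/3}.
\end{equation}

\medskip
\noindent\emph{The lower bound.} For each of the $2^j$ divisors $d$ of $D$, relation \eqref{relation} and the Chinese remainder theorem give
\[
\sum_{\substack{a\bmod d\\(a,d)=1}}F\left(x+\frac ad\right)=\mu(d)F(x).
\]
Therefore $T_D|F|\geq2^j|F|$ everywhere. Let $V':=2^{-j}\Lambda V$. At a point where $V<|F(x)|\leq V'$ it follows that
\[
g_D(x)\geq2^j|F(x)|-T_DF_0(x).
\]
We integrate this against $|F|$ over such points and apply \eqref{cosets} with $i=j$ and $g=F_0$. The result is
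\[
J\geq2^j\big(m(V')-m(V)\big)-j^{3j}m(V)^{1/2}-o(1).
\]
If $m(V)\leq j^{-6j}$, then this and \eqref{upper} yield
\[
m(V')\leq j^{-6j}+2^{-j}\big(2^{j/3}+1+o(1)\big)\leq2^{-j/2}.
\]
Finally, $V'/V=2^{-j}N^{\delta^2r/(4j)}\geq N^{\delta^2/(100\log j)}$ when $j$ is large and $N$ is large in terms of $j$. This completes the proof. \qed

\end{document}
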